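# A short proof of Aoki's characterization of Verdier posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki proved that a finite poset satisfies Verdier duality over the sphere spectrum if and only if all its strict lower intervals are Gorenstein\*, and if and only if certain cohomology groups vanish. We give a short proof of the full theorem. The categorical part is a single computation of mapping spectra, which gives both directions at once. The rest is elementary simplicial homology.

## 1. The theorem

Let $P$ be a finite poset, and let $P_\bot$ be $P$ with a new least element $\bot$. Let
$$\Gamma=\lim\colon \operatorname{Fun}(P,\mathrm{Sp})\to\mathrm{Sp}.$$
This is a finite limit, so it preserves colimits. Following [A], call $P$ **Verdier** if $(\operatorname{Fun}(P,\mathrm{Sp}),\Gamma)$ is a commutative Frobenius algebra in presentable stable $\infty$-categories. This means that the pairing $(F,G)\mapsto\Gamma(F\otimes G)$ is the counit of a duality.

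Topological terms applied to a poset refer to its order complex. A complex is **acyclic** if all its reduced integral homology vanishes. It is **spherical** if it has the integral homology of $S^d$ for some $d\ge -1$. The empty space $S^{-1}$ is spherical and not acyclic. An $n$-dimensional complex is a **generalized homology sphere** if it is an integral homology $n$-manifold with the homology of $S^n$.

For a spectrum $E$, let $E_{[p,q]}$ be the diagram that is constant with value $E$ on $[p,q]$ and zero elsewhere. We write $\mathbb S$ for the sphere spectrum and regard $\mathbb Z$ as an Eilenberg–Mac Lane spectrum.

**Theorem.** *For a finite poset $P$, the following are equivalent.*

- **(i)** *$P$ is Verdier.*
- **(ii)** *Every $P_{<q}$ is Gorenstein\*; that is, the open interval $(x,y)$ is spherical for all $x<y$ in $P_\bot$.*
- **(ii′)** *Every $P_{<q}$ is a generalized homology sphere.*
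- **(iii)** *$\Gamma(\mathbb Z_{[p,q]})=0$ for all $p<q$ in $P$. Equivalently, $\Gamma(\mathbb S_{[p,q]})=0$ for all $p<q$.*
- **(iv)** *$P_{<q}\setminus\{p\}$ is acyclic for all $p<q$ in $P$.*

Without (iv), this is the main theorem of Aoki [A, Theorem A]. Conditions (ii) and (ii′) are the two forms of the Gorenstein\* condition used there. We do not assume that they agree.

### Previous work

Schneider [Sc] proved the duality for polysimplicial complexes, and Curry [C] proved it for regular CW complexes over a field. Aoki's is the only proof of the full characterization that I know.

Parts of the combinatorics appear elsewhere.

- Fløystad [F, Lemma 3.1] shows that removing a principal filter from a Gorenstein\* poset leaves an acyclic poset. He starts from the classical fact that removing a vertex does. This is essentially the route (ii′)⇒(iv)⇒(iii), which we follow. See also [AK, Proposition 4.2] for lattices.
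- Sancho de Salas and Torres Sancho [ST] relate spherical intervals to canonical complexes on finite posets.
- Sancho de Salas [S] characterizes "proper" finite posets by condition (iv) for minimal $p$. Assuming that the intervals of $P$ are already pure and have the cohomology of spheres of their own dimension, he shows that properness amounts to the same condition on each $P_{<q}$.

### What is new

The contribution is the proof, specifically the first two rows of this table. Section numbers in the middle column refer to the arXiv version of [A].

| Step | Proof in [A] | Proof here |
|---|---|---|
| (i)⇔(iii) | Naturality of Frobenius pairings (§2.2), two recollements and a gluing theorem (§4.1), and an induction on $P$ for each direction (§4.2) | One map of mapping spectra, (7) below |
| Necessity of (ii) | A further categorical theorem, that the Verdier property passes to $P_{>p}$ (§4.3) | Attaching cones, then the exact sequence of a link |
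| Sufficiency of (ii) | Lefschetz duality for homology manifolds (§3.3), after importing gradedness and (ii)⇔(ii′) (§3.2) | A direct argument with one simplicial cycle; (ii)⇔(ii′) is a by-product |

Substituting Fløystad's lemma into Aoki's proof would affect only the third row.

The idea behind (7) is that the duality functor always sends skyscraper diagrams to free diagrams. Condition (iii) says that it also sends cofree diagrams to skyscrapers. This pattern is familiar from Koszul duality [BGS], which Vybornov [V] and Yanagawa [Y] studied for cell complexes, and its first half is visible in Curry's formula for the duality. Skyscrapers, and the detection of invertible objects by their endomorphisms, are also used in [ST]. The short computation along cover relations in §3 is Aoki's.

No result of these papers is assumed below. We use only basic stable $\infty$-category theory and simplicial homology.

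## 2. Setup

We write $\operatorname{map}$ for mapping spectra.

**Extension by zero.** For a convex subset $A\subseteq P$, let $1_A$ be the diagram of pointed sets that is constantly $S^0$ on $A$ and a point elsewhere. For $F\colon P\to\mathrm{Sp}$, put $F_A=1_A\wedge F$. Then $(F_A)_B=F_{A\cap B}$. If $U$ is upward closed in $A$, there is a cofibre sequence
$$F_U\to F_A\to F_{A\setminus U}.\tag{1}$$
We regard a spectrum as a constant diagram, and we abbreviate the subscripts $P_{\ge p}$ and $P_{\le p}$ to $\ge p$ and $\le p$.

The right Kan extension of a spectrum $E$ along $\{p\}\subseteq P$ is $E_{\le p}$. Let $L_pE$ be its left Kan extension along $\{p\}\subseteq P^{\mathrm{op}}$. It is constant with value $E$ on the elements $x\le p$ of $P$, and zero elsewhere. Evaluation at $p$ gives equivalences
$$\operatorname{map}(F,E_{\le p})\simeq\operatorname{map}(F(p),E),\qquad
\operatorname{map}(L_pE,G)\simeq\operatorname{map}(E,G(p)).\tag{2}$$
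Applying $(-)_{\ge p}$ to the unit $F\to F(p)_{\le p}$ gives a natural equivalence
$$F_{\ge p}\simeq F(p)_{\{p\}}\qquad\text{whenever $F$ vanishes on }P_{>p}.\tag{3}$$

**The duality functor.** The stable $\infty$-category $\mathcal C=\operatorname{Fun}(P,\mathrm{Sp})$ is compactly generated. It is therefore dualizable, with dual the $\infty$-category $\operatorname{Fun}^{L}(\mathcal C,\mathrm{Sp})$ of colimit-preserving functors [SAG, §D.7]. By uniqueness of duals, $P$ is Verdier exactly when $F\mapsto\Gamma(F\otimes-)$ is an equivalence from $\mathcal C$ to this dual.

By the universal property of presheaves of spectra, evaluation on the objects $\mathbb S_{\ge p}=\Sigma^\infty_+\operatorname{Map}_P(p,-)$ identifies the dual with $\operatorname{Fun}(P^{\mathrm{op}},\mathrm{Sp})$ [HTT, 5.1.5.6; HA, 1.4.4.5]. So (i) says that the exact functor
$$\mathbb D\colon\operatorname{Fun}(P,\mathrm{Sp})\to\operatorname{Fun}(P^{\mathrm{op}},\mathrm{Sp}),\qquad(\mathbb DF)(p)=\Gamma(F_{\ge p}),\tag{4}$$
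is an equivalence.

**Lemma 1.** *Let $p\le q$. The spectrum $\Gamma(\mathbb S_{[p,q]})$ is finite, and the following are equivalent:*

- *$P_{\le q}\setminus P_{\ge p}$ is acyclic;*
- *$\Gamma(\mathbb Z_{[p,q]})=0$;*
- *$\Gamma(\mathbb S_{[p,q]})=0$;*
- *$\Gamma(E_{[p,q]})=0$ for every spectrum $E$.*

*Proof.* If $B\subseteq P$ is downward closed, then $E_B$ is the right Kan extension of the constant diagram on $B$. Hence $\Gamma(E_B)=\operatorname{map}(\Sigma^\infty_+|B|,E)$. Since $P_{\le q}$ is contractible, (1) gives
$$\Gamma(E_{[p,q]})\simeq\operatorname{map}(T,E),\qquad T=\operatorname{cofib}\bigl(\Sigma^\infty_+|P_{\le q}\setminus P_{\ge p}|\to\mathbb S\bigr).\tag{5}$$
The spectrum $T$ is finite. The four conditions say, respectively, that its integral homology, its integral cohomology, its dual, and $T$ itself vanish. For a finite spectrum these are equivalent. ∎

**Lemma 2.** *As $p$ and $E$ vary, each of the families $E_{\{p\}}$ and $E_{\le p}$ generates $\operatorname{Fun}(P,\mathrm{Sp})$ under finite limits and colimits. The $L_pE$ generate $\operatorname{Fun}(P^{\mathrm{op}},\mathrm{Sp})$ in the same sense.*

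*Proof.* Suppose that $F\colon P\to\mathrm{Sp}$ and $G\colon P^{\mathrm{op}}\to\mathrm{Sp}$ vanish outside a nonempty downward closed set $B\subseteq P$. Choose $p$ maximal in $B$. The cofibres of
$$F(p)_{\{p\}}\simeq F_{\ge p}\to F,\qquad F\to F(p)_{\le p},\qquad L_pG(p)\to G$$
vanish outside $B\setminus\{p\}$. Induct on the size of $B$. ∎

## 3. Duality: (i)⇔(iii)

Put $W_p(E)=\Gamma(E_{\{p\}})$. The diagram $(E_{\{p\}})_{\ge x}$ equals $E_{\{p\}}$ for $x\le p$, with identity transition maps as $x$ varies, and it is zero for all other $x$. So, for any finite poset,
$$\mathbb D(E_{\{p\}})\simeq L_pW_p(E).\tag{6}$$
Also $\mathbb D(E'_{\le q})(p)=\Gamma(E'_{[p,q]})$, where $[p,q]$ is empty if $p\not\le q$. By (2) and (6), the action of $\mathbb D$ on maps from $E_{\{p\}}$ to $E'_{\le q}$ is therefore identified with
$$\boxed{\ \operatorname{map}(E_{\{p\}},E'_{\le q})\longrightarrow\operatorname{map}\bigl(W_p(E),\Gamma(E'_{[p,q]})\bigr),\qquad f\mapsto\Gamma(f_{\ge p}).\ }\tag{7}$$

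There are two cases.

- If $p\ne q$, the source of (7) is zero, by (2).
- If $p=q$, then (2) and (3) identify (7) with the map $\operatorname{map}(E,E')\to\operatorname{map}(W_pE,W_pE')$ induced by $W_p$.

**(i)⇒(iii).** If $\mathbb D$ is an equivalence, so is (7). Take $E=E'=\mathbb S$, and put $\omega=W_p(\mathbb S)$. This spectrum is finite by Lemma 1, so $\operatorname{map}(\omega,-)\simeq\omega^\vee\otimes-$. The cases $q=p$ and $q>p$ give, respectively,
$$\omega^\vee\otimes\omega\simeq\mathbb S,\qquad \omega^\vee\otimes\Gamma(\mathbb S_{[p,q]})\simeq0.$$
Tensoring the second equivalence with $\omega$ gives $\Gamma(\mathbb S_{[p,q]})=0$.

**(iii)⇒(i).** By Lemma 1, $\Gamma(E_{[p,q]})=0$ for all $E$ and all $p\neq q$. So for $p\ne q$ both sides of (7) are zero.

If $p$ is minimal, then $W_p\simeq\mathrm{id}$ by (5). If $q$ covers $p$, applying $\Gamma$ to the cofibre sequence
$$E_{\{q\}}\to E_{[p,q]}\to E_{\{p\}}$$
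gives $W_q\simeq\Sigma^{-1}W_p$. Thus every $W_p$ is a shift, and (7) is an equivalence for $p=q$ too.

By Lemma 2, applied in each variable, $\mathbb D$ is fully faithful. Its essential image is then a stable subcategory. It contains every $L_pE$ by (6), so it is everything, again by Lemma 2. ∎

## 4. Combinatorics

### (iii)⇔(iv)

Fix $p$. For $q>p$, put
$$A_q=P_{\le q}\setminus P_{\ge p},\qquad B_q=P_{<q}\setminus\{p\}.$$
By Lemma 1, we must show that all the $A_q$ are acyclic if and only if all the $B_q$ are.

Build $B_q$ from $A_q$ by adding the elements of $(p,q)$ one at a time, in an order extending the partial order. When $x$ is added, no element above it is present, and the elements present below it are exactly those of $B_x$. So this step attaches a cone on $B_x$. Consequently:

> If $B_x$ is acyclic for all $x\in(p,q)$, then $A_q\subseteq B_q$ induces an isomorphism on reduced homology.

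This gives (iv)⇒(iii) at once, and (iii)⇒(iv) by upward induction on $q$. ∎

### Standard facts about links

Let $K$ be a finite simplicial complex. We count $\varnothing$ as a face, with link $K$, and we use augmented chain complexes. For a vertex $v$, let $K-v$ consist of the faces not containing $v$.

Every simplicial chain is uniquely $z=z'+z_v*v$, with $z'$ in $K-v$ and $z_v$ in $\operatorname{lk}v$. The map $z\mapsto z_v$ is a surjective chain map whose kernel consists of the chains of $K-v$. Hence, with any coefficients,
$$K-v\text{ is acyclic}\iff \tilde H_*(K)\to\tilde H_{*-1}(\operatorname{lk}v)\text{ is an isomorphism}.\tag{8}$$

The chain complex of a join is the shifted tensor product of those of its factors. So
$$\tilde H_i(K*L)\cong\tilde H_{i-d-1}(L)\quad\text{if $K$ has the homology of }S^d.\tag{9}$$

In the order complex of $P_{<q}=(\bot,q)$, the link of a face $p_1<\dots<p_m$ is
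$$(\bot,p_1)*(p_1,p_2)*\dots*(p_m,q).\tag{10}$$

Finally, the local homology of $|K|$ at an interior point of a face $\sigma$ with $m\geq1$ vertices is $\tilde H_{*-m}(\operatorname{lk}\sigma)$ [M, §63]. So an $n$-dimensional $K$ is a generalized homology sphere exactly when, for every $m\ge0$, the link of each face with $m$ vertices has the homology of $S^{n-m}$.

### (iv) implies (ii) and (ii′)

By (8) and (10), condition (iv) gives
$$\tilde H_i\bigl((\bot,q)\bigr)\cong\tilde H_{i-1}\bigl((\bot,p)*(p,q)\bigr)\qquad(p<q\text{ in }P).\tag{11}$$
If $q$ covers $p$, the right side is $\tilde H_{i-1}((\bot,p))$.

Let $r(q)$ be the greatest length of a chain in $P_{\le q}$, so that $\dim P_{<q}=r(q)-1$. A longest chain starts at a minimal element, whose lower interval is $S^{-1}$, and proceeds by covers. Applying (11) along it shows that $(\bot,q)$ has the homology of $S^{r(q)-1}$, for every $q$.

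Now (9) and (11) show that $(p,q)$ has the homology of $S^{r(q)-r(p)-2}$. With $r(\bot)=-1$, this holds for all $p<q$ in $P_\bot$, which proves (ii).

By (9), the link (10) has the homology of a sphere of dimension
$$\bigl(r(q)+1\bigr)-2(m+1)+m=\dim P_{<q}-m.$$
This proves (ii′). ∎

### Each of (ii) and (ii′) implies (iv)

Under either hypothesis, all links in the order complex of $P_{<q}$ are spherical. For (ii) this follows from (9) and (10), and for (ii′) from the description of local homology. The next lemma therefore completes the proof of the Theorem. It is the classical fact that a punctured homology sphere is acyclic, with no assumption on the dimensions of the spheres.

**Lemma 3.** *Let $K$ be a finite simplicial complex in which the link of every face, including $\varnothing$, is spherical. Then $K-v$ is acyclic for every vertex $v$.*

*Proof.* Links inherit the hypothesis, and we induct on $n=\dim K$. If $n\le0$, then $K$ has no vertices or two, and the claim is clear.

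Let $n\ge1$. The link of an $(n-1)$-dimensional face is a spherical finite set, so it has zero or two points. The sum of all $n$-dimensional faces is therefore a nonzero cycle mod $2$, and $\tilde H_n(K;\mathbb F_2)\neq0$. Since $K$ is spherical, it has the homology of $S^n$. In particular it is connected.

Fix a prime $\ell$, take coefficients in $\mathbb F_\ell$, and choose a nonzero $n$-cycle $z$. We claim that every vertex occurs in $z$. Suppose that $v$ occurs, so that $z_v$ is a nonzero $(n-1)$-cycle of $\operatorname{lk}v$. Let $w$ be a neighbour of $v$. The complex $(\operatorname{lk}v)-w$ is acyclic by induction and has dimension at most $n-1$, so it carries no nonzero $(n-1)$-cycle. Hence $w$ occurs in $z_v$, and so in $z$. The claim follows because $K$ is connected.

For every vertex $v$, the cycle $z_v$ is thus nonzero. It is not a boundary, since $\dim\operatorname{lk}v\le n-1$. So the map in (8) is a nonzero map between graded vector spaces of total dimension one, and hence an isomorphism. Therefore $K-v$ is acyclic over $\mathbb F_\ell$ for every prime $\ell$. Its integral homology is finitely generated, so it is acyclic. ∎

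**Remark.** The mod $2$ step is needed only because (ii) does not prescribe the dimensions of the spheres. No rational argument can replace it. Adjoin a greatest element to the face poset of a triangulated Klein bottle. Every open interval of the resulting $P_\bot$ has the rational homology of a sphere, but a punctured Klein bottle is not rationally acyclic.
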